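# Optimal regularisation effects of nonlinear semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the best $L^s$-$L^\infty$ estimate that a Gagliardo–Nirenberg type inequality with an arbitrary profile forces on a nonlinear semigroup. The generator is a completely accretive operator, or the composition of one with a power $u^m$. The result covers every homogeneity $p\ge1$, every $m>0$ and every $1\le s<\infty$, with no growth or doubling condition on the profile. In particular, we obtain a necessary and sufficient condition for such an inequality to imply regularisation into $L^\infty$. For power profiles this strengthens the main theorem of Coulhon and Hauer, identifies its exact range of validity and, for subgradients, turns it into an equivalence.

## 1. Introduction

### 1.1. The story so far

For symmetric submarkovian semigroups, polynomial decay of $\|T_t\|_{1\to\infty}$ is equivalent to a Sobolev inequality [Va]. Grigor'yan [Gr] and Coulhon [Co] went beyond powers. A Faber–Krahn or Nash inequality with an arbitrary profile $\Lambda$ gives
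$$\|T_t\|_{1\to\infty}\le \frac CV\qquad\text{as soon as}\qquad t\ge C\int_0^V\frac{d\nu}{\nu\Lambda(\nu)}.\tag{1.1}$$

The nonlinear theory began with Bénilan [Be] and Véron [Ve]. Coulhon and Hauer [CH] gave it the following abstract form. Let $B=A+\omega I$ be $m$-completely accretive in $L^q$, and suppose that
$$\|u-\hat u\|_r^\sigma\le C_0\,[u-\hat u,v-\hat v]_q\,\|u-\hat u\|_q^{\varrho}\qquad\text{for }(u,v),(\hat u,\hat v)\in B,\tag{1.2}$$
where $1\le r\le\infty$, $\sigma>0$ and $\varrho\ge0$. Put
$$p=2+\sigma-q-\varrho,\qquad \theta=1+\frac\varrho q-\frac\sigma r.\tag{1.3}$$
If $\theta>0$ and $A$ has an equilibrium in $L^1\cap L^\infty$, then the semigroup generated by $-A$ satisfies $L^s$-$L^\infty$ estimates [CH, Theorem 1.2]. The same holds when $\hat u$ is frozen at the equilibrium [CH, Theorem 1.4]. For operators of porous medium type, a one-parameter family of inequalities is assumed instead [CH, Theorem 1.5].

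Most later work also concerns powers. Collier and Hauer [CoH] brought De Giorgi's iteration into this framework. Chill and Claus [CC] related Sobolev and isocapacitary inequalities for nonlinear Dirichlet forms. Equivalences between smoothing and Sobolev inequalities for concrete equations appear in [BE, S1].

More general profiles have been treated for the equation $\partial_tu=\Delta_pu^m$. On graphs, Andreucci and Tedeev [AT] and Sürig and Zhao [SZ] obtain sharp bounds when $m(p-1)>1$ and $\Lambda$ varies between two powers. On $n$-dimensional manifolds, Sürig [S2] treats $m(p-1)=1$ when $\Lambda(\nu)\ge c\nu^{-p/n}$. At the other extreme, a constant profile does not in general give boundedness [GMP]. We locate the threshold and prove the nonlinear counterpart of (1.1).

### 1.2. Main results

Throughout, $(\Sigma,\mu)$ is a $\sigma$-finite measure space, $1\le p,q,s<\infty$, $m>0$ and $\omega\ge0$. Unless otherwise stated, constants $c,C>0$ depend only on $p,q,s,m$. A *profile* is a continuous nonincreasing function $\Lambda:(0,\infty)\to(0,\infty)$.

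**Definition 1.1.** An operator $B$ on $L^q$ satisfies the *weak Gagliardo–Nirenberg inequality* $W(q,p,\Lambda)$ at $(\hat u,\hat v)\in B$ if
$$[u-\hat u,v-\hat v]_q\ge h^{p+q-2}\,V\Lambda(V)$$
for all $(u,v)\in B$ and all $h,V>0$ such that
$$\|u-\hat u\|_q^q\le h^qV\qquad\text{and}\qquad\mu(|u-\hat u|>h)\ge V/4.$$
It satisfies the inequality *with differences* if this holds at every $(\hat u,\hat v)\in B$.

By Chebyshev's inequality, (1.2) with $\theta\ge0$ implies $W(q,p,\Lambda)$ with $\Lambda$ a multiple of $\nu^{-\theta}$. The condition $p\ge1$ is no restriction (Remark 3.3). Faber–Krahn inequalities also imply $W$ (Section 7).

Set
$$\delta=m(p-1)-1,\qquad t_\omega=\int_0^te^{\delta\omega\tau}\,d\tau,$$
$$\mathcal I_a[g](V)=\Big(\int_0^Vg(\nu)^{1/a}\,\frac{d\nu}\nu\Big)^a\quad(a>0),\qquad \mathcal I_0[g](V)=\sup_{0<\nu\le V}g(\nu).$$
The integral in (1.1) is replaced by the following quantity $\Theta_s(V)\in(0,\infty]$.

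| Case | Range | $\Theta_s(V)$ |
|---|---|---|
| I | $\delta>0$ | $V^{\delta/s}\,\mathcal I_{p-1}[1/\Lambda](V)$ |
| II | $\delta<0,\ s>1$ | $\mathcal I_0[\nu^{\delta/s}/\Lambda](V)$ |
| III | $\delta<0,\ s=1$ | $\mathcal I_{1+\delta}[\nu^{\delta}/\Lambda](V)$ |
| IV | $\delta=0,\ p<2,\ s>1$ | $\mathcal I_0[\log(eV/\nu)/\Lambda](V)$ |
| V | $\delta=0,\ p<2,\ s=1$ | $\mathcal I_1[1/\Lambda](V)$ |
| VI | $\delta=0,\ p\ge2$ | $\inf_{U\ge V}\ \mathcal I_{p-1}[1/\Lambda](U)\,\log^{2-p}(eU/V)$ |

For $m=1$ we have $\delta=p-2$, and for $m=1$, $p=2$ we recover the integral in (1.1).

**Theorem 1.2.** *Let $m=1$. Let $B=A+\omega I$ be $m$-completely accretive in $L^q$ with dense domain, and let $\{T_t\}$ be generated by $-A$. Assume one of the following.*

1. *$B$ satisfies $W(q,p,\Lambda)$ with differences, and $w(t)=T_tu-T_t\hat u$ with $u,\hat u\in L^q$.*
2. *$(u_0,0)\in A$, $B$ satisfies $W(q,p,\Lambda)$ at $(u_0,\omega u_0)$, and $w(t)=T_tu-u_0$ with $u\in L^q$.*

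*If $\|w(0)\|_s\le M$ with $M>0$, then for every $V>0$,*
$$\|w(t)\|_\infty\le C\,e^{\omega t}MV^{-1/s}\qquad\text{whenever}\qquad t_\omega\ge C\,M^{-\delta}\,\Theta_s(V).\tag{1.4}$$

For doubly nonlinear operators a single inequality also suffices. Write $\phi(u)=|u|^{m-1}u$.

**Theorem 1.3.** *Let $B$ be $m$-completely accretive in $L^q$ and satisfy $W(q,p,\Lambda)$ at $(0,0)\in B$. Let $A_\phi$ be an $m$-accretive operator in $L^1$ which is the closure of a set of pairs $(u,v)$ with $u\in L^\infty$ and $(\phi(u),v)\in B$. Let $A=A_\phi+F$, where $F$ is the Nemytski operator of a Carathéodory function that is $\omega$-Lipschitz in $u$ and vanishes at $u=0$.*

*Then (1.4) holds for $w(t)=T_tu$, for every $u\in\overline{D(A)}$ with $\|u\|_s\le M$.*

Both theorems are optimal for every profile.

**Theorem 1.4.** *Let $q>1$, let $\Lambda$ be a profile and let $V>0$. There are operators $B$ and $A_\phi$ as in Theorem 1.3, densely defined on a finite measure space, such that the semigroup generated by $-A_\phi$ satisfies, for every $M>0$,*
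$$\sup\{\|T_tu\|_\infty: u\in L^\infty,\ \|u\|_s\le M\}\ge c\,MV^{-1/s}\qquad\text{whenever}\qquad t<c\,M^{-\delta}\Theta_s(V).$$
*If $\Theta_s(V)=\infty$, the supremum is infinite for all $t,M>0$. If $p\ge2$, then $B$ satisfies $W(q,p,\Lambda)$ with differences. If $m=1$, then $A_\phi$ and $B$ generate the same semigroup on $L^q$.*

These operators are homogeneous, so $-(A_\phi-\omega I)$ generates $e^{\omega t}T_{t_\omega}$. Hence the dependence on $\omega$ in (1.4) is optimal too.

Thus, for $q>1$, **$W(q,p,\Lambda)$ implies an $L^s$-$L^\infty$ estimate if and only if $\Theta_s$ is finite.** For example, let $\Lambda(\nu)=\log^a(1/\nu)$ near $0$. The condition reads $a>p-1$ in Cases I and VI, $a\ge1$ in Case IV, and $a>1$ in Case V.

For powers we obtain the following.

**Corollary 1.5.** *In Theorem 1.2 or 1.3, replace $W$ by the corresponding form of (1.2), and define $p,\theta$ by (1.3). The constant $C$ may now also depend on $C_0,r,\sigma$.*

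1. *If $\theta>0$ and $s\theta+\delta>0$, then for all $t>0$,*
$$\|w(t)\|_\infty\le C\,e^{\omega t}\;t_\omega^{-\frac1{s\theta+\delta}}\;\|w(0)\|_s^{\frac{s\theta}{s\theta+\delta}}.\tag{1.5}$$
2. *If $\theta>0$, $s\theta+\delta=0$, and either $s>1$ or $p=1$, then $w(t)=0$ as soon as $t_\omega\ge C\|w(0)\|_s^{-\delta}$.*
3. *In all other cases with $q>1$ and $p\ge1$, some operator satisfies (1.2) at $(0,0)$, and with differences if $p\ge2$, while no $T_t$ maps a ball of $L^s$ centred at $0$ into a bounded subset of $L^\infty$.*

The powers in (1.5) are the familiar ones, and extinction at the critical exponent is classical for concrete equations. Compared with [CH], the corollary needs no bounded equilibrium, gives the exact dependence on $\omega$, settles the endpoint, and shows that the condition $\theta>0$ is necessary.

For subgradients there is a converse for each individual operator.

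**Theorem 1.6.** *Let $\mathcal E:L^2\to[0,\infty]$ be convex, lower semicontinuous and densely defined, with $\mathcal E(0)=0$ and $A=\partial\mathcal E$ completely accretive. Take $q=2$, $m=1$, $\omega=0$, and fix $p\ge1$ and $\theta>0$. The following are equivalent.*

1. *(1.2) holds at $(0,0)$ for one triple $(r,\sigma,\varrho)$ satisfying (1.3).*
2. *It holds for all such triples with $r<\infty$.*
3. *(1.5) holds for all $w(t)=T_tu$, for one $s$ with $s\theta+p-2>0$.*
4. *It holds for all such $s$.*

**Remark 1.7.** Optimality in Theorem 1.4 refers to the class of all operators with a given profile. A particular operator may regularise better; see [BE, BS]. We claim no optimality for $q=1$. Theorem 1.3 uses the structure $B\phi$, so it does not cover every abstract operator in [CH, Theorem 1.5].

The proofs use several classical ideas. Truncation of functional inequalities is due to Maz'ya and to Bakry, Coulhon, Ledoux and Saloff-Coste [BCLS]. Lemma 3.1 makes it available when there is no energy functional. Lemma 4.1 is in the spirit of the comparison of mass concentrations [Vz], but needs no isoperimetric inequality. Section 4.4 adapts the arguments of Nash and De Giorgi. Integrals like the one in Case I occur in the elliptic isocapacitary theory [CM].

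## 2. Framework

We refer to [Ba, BC] and [CH, Section 2] for the following facts. Integrals without a specified domain are over $\Sigma$ with respect to $\mu$.

The bracket $[w,v]_q$ is the right derivative of $\lambda\mapsto\frac1q\|w+\lambda v\|_q^q$ at $0$. It equals $\int|w|^{q-2}wv$ if $q>1$. By convexity,
$$\lambda[w,v]_q\le\tfrac1q\big(\|w+\lambda v\|_q^q-\|w\|_q^q\big)\qquad(\lambda>0).\tag{2.1}$$

An operator $B$ on $L^q$ is *completely accretive* if its resolvents $J_\lambda=(I+\lambda B)^{-1}$ satisfy
$$\int j(J_\lambda g-J_\lambda\hat g)\le\int j(g-\hat g)$$
for all convex lower semicontinuous $j\ge0$ with $j(0)=0$. It is *$m$-completely accretive* if, moreover, $J_\lambda$ is defined on all of $L^q$. By [BC, Proposition 2.2] and dominated convergence, complete accretivity is equivalent to
$$\int\zeta(u-\hat u)(v-\hat v)\ge0\qquad\text{for }(u,v),(\hat u,\hat v)\in B,\tag{2.2}$$
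for all continuous nondecreasing $\zeta$ with $\zeta(0)=0$ for which the integrand is integrable.

By the Crandall–Liggett theorem, $T_tu$ is the locally uniform limit of the implicit Euler scheme. Suppose $A$ is $m$-$T$-accretive in $L^1$, and $\underline u$ is a strong solution of $\underline u'+A\underline u\ni g$. The same scheme then gives
$$\|(\underline u(t)-T_t\underline u(0))_+\|_1\le\int_0^t\|g_+(\tau)\|_1\,d\tau.\tag{2.3}$$

For $k,h>0$ we use the functions
$$f_{k,h}(x)=\min\{(x-k)_+/h,\,1\},\qquad j_{k,h}(x)=\int_0^xf_{k,h}=\int_0^1(x-k-\tau h)_+\,d\tau,$$
and the functional
$$D_{k,h}(w)=k^{(m-1)(p-1)}\,h^{p-1}\,\Lambda\big(3\mu(w\ge k)\big)\int f_{k,h}(w)^p.$$
We set $D_{k,h}(w)=0$ if $\mu(w\ge k)=0$. On $(0,\infty)^2\times L^q$, the integral $\int j_{k,h}(w)$ is continuous and $\mu(w\ge k)$ is upper semicontinuous. Hence $D_{k,h}(w)$ is jointly lower semicontinuous.

## 3. Gagliardo–Nirenberg type inequalities and truncation

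A truncation of an element of $D(B)$ need not lie in $D(B)$. The resolvent provides a substitute. We use the convention $0^0=0$.

**Lemma 3.1.** *Let $B$ be $m$-completely accretive in $L^q$ with $(0,0),(w,v)\in B$. Let $l,a>0$, with $\mu(w=l)=0$ if $q=1$, and put $\xi=\min\{(w-l)_+,a\}$. There are $(z_\lambda,v_\lambda)\in B$ such that, as $\lambda\downarrow0$,*
$$z_\lambda\to\xi\ \text{ in }L^2,\qquad \limsup\|z_\lambda\|_q\le\|\xi\|_q,\qquad\limsup\,[z_\lambda,v_\lambda]_q\le\int\xi^{q-1}v.$$

*Proof.* Let $g=w+\lambda v$, so that $J_\lambda g=w$. Put
$$\xi_\lambda=\min\{(g-l)_+,a\},\qquad z_\lambda=J_\lambda\xi_\lambda,\qquad v_\lambda=(\xi_\lambda-z_\lambda)/\lambda.$$
Then $z_\lambda\ge0$, and no Lebesgue norm of $z_\lambda$ exceeds that of $\xi_\lambda$. The functions $\xi_\lambda$ are uniformly bounded and have supports of bounded measure. They converge to $\xi$ in $L^q$, and hence in $L^2$.

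For $0\le x<a$ let $E=\{\xi_\lambda>x\}$. We have $g-\xi_\lambda\ge l$ on $E$ and $g-\xi_\lambda\le l$ off $E$. Complete accretivity therefore gives
$$\int_E(w-z_\lambda-l)\le\int(w-z_\lambda-l)_+\le\int(g-\xi_\lambda-l)_+=\int_E(g-\xi_\lambda-l).$$
That is, $\int_Ev_\lambda\le\int_Ev$. By the layer cake formula,
$$\int\xi_\lambda^{\,b}\,v_\lambda\le\int\xi_\lambda^{\,b}\,v\qquad\text{for all }b\ge0.$$

Taking $b=1$ and using $\|z_\lambda\|_2\le\|\xi_\lambda\|_2$, we get
$$\|\xi_\lambda-z_\lambda\|_2^2\le2\int\xi_\lambda(\xi_\lambda-z_\lambda)\le2\lambda\int\xi_\lambda v\longrightarrow0.$$
Taking $b=q-1$ and using (2.1) and convexity, we get
$$[z_\lambda,v_\lambda]_q\le\frac{\|\xi_\lambda\|_q^q-\|z_\lambda\|_q^q}{q\lambda}\le\int\xi_\lambda^{q-1}v_\lambda\le\int\xi_\lambda^{q-1}v\longrightarrow\int\xi^{q-1}v.\qquad\square$$

**Proposition 3.2.** *Let $B$ be $m$-completely accretive in $L^q$ and satisfy $W(q,p,\Lambda)$ at $(0,0)$. If $(\phi(w),v)\in B$, then*
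$$\int f_{k,h}(w)\,v\ge c\,D_{k,h}(w)\qquad\text{for }0<h\le16k.\tag{3.1}$$

*Proof.* In Steps 1 and 2 we take $m=1$ and allow any $k,h>0$.

*Step 1.* We claim that, for $\nu>0$,
$$\int f_{k,h}(w)\,v\ge c\,h^{p-1}\nu\Lambda(3\nu)\qquad\text{if }\ \mu(w>k)\le2\nu\ \text{ and }\ \mu(w\ge k+h)\ge\nu.\tag{3.2}$$
For almost every $l\in(k,k+h/2)$, Lemma 3.1 applies to $\eta_l(w)$, where $\eta_l(x)=\min\{(x-l)_+,h/2\}$. Put $h'=(3/4)^{1/q}h/2$. For small $\lambda$,
$$\|z_\lambda\|_q^q\le3\nu\,h'^q\qquad\text{and}\qquad\mu(z_\lambda>h')\ge3\nu/4.$$
So $W$, applied with $V=3\nu$, gives
$$\int\eta_l(w)^{q-1}v\ge c\,h^{p+q-2}\nu\Lambda(3\nu).$$
The function $\zeta=\int_k^{k+h/2}\eta_l^{q-1}\,dl$ satisfies $0\le\zeta'\le(h/2)^{q-1}1_{[k,k+h]}$. Hence (2.2) applies to $h(h/2)^{q-1}f_{k,h}-\zeta$, and
$$h(h/2)^{q-1}\int f_{k,h}(w)v\ge\int\zeta(w)v\ge c\,h^{p+q-1}\nu\Lambda(3\nu).$$
This is (3.2).

*Step 2.* We may assume $\nu_0:=\mu(w>k)>0$. Put $\nu_i=2^{-i}\nu_0$ and
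$$k_i=\min\big\{k+h,\ \inf\{l\ge k:\mu(w>l)\le\nu_i\}\big\},\qquad d_i=k_{i+1}-k_i.$$
If $d_i>0$, then (3.2) applies to $f_{k_i,d_i}$ with $\nu=\nu_{i+1}$. Summing, and using (2.2) and the monotonicity of $\Lambda$, we find
$$h\int f_{k,h}(w)v\ge c\,\Lambda(3\nu_0)\sum_i\nu_id_i^p.$$
On the other hand, Young's inequality for convolution with $(2^{-i/p})_{i\ge0}$ gives
$$h^p\int f_{k,h}(w)^p\le\sum_i\nu_i(d_0+\dots+d_i)^p\le C\sum_i\nu_id_i^p.$$
This proves (3.1) for $m=1$.

*Step 3.* For general $m$, put $k'=k^m$ and $h'=(k+h)^m-k^m$. Since $h\le16k$, the number $h'$ is comparable to $k^{m-1}h$, and the derivative of $f_{k,h}\circ\phi^{-1}$ is comparable to that of $f_{k',h'}$. By (2.2),
$$\int f_{k,h}(w)v\ge c\int f_{k',h'}(\phi(w))v,$$
and also $f_{k',h'}(\phi(w))\ge cf_{k,h}(w)$. Now apply Step 2 to $\phi(w)$. $\square$

**Remark 3.3.** Step 1 uses neither $p\ge1$ nor the monotonicity of $\Lambda$. If $w_+\ne0$, the conditions in (3.2) hold on some interval $[k,k+h]$, and then on all its subintervals. Splitting it into $N$ equal parts gives $\int f_{k,h}(w)v\ge c(h/N)^{p-1}\nu\Lambda(3\nu)$ for all $N$. The same applies to $-w$. So (1.2) with $p<1$ forces $D(B)$ to be a single point.

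We now pass to the semigroup.

**Proposition 3.4.** *Let $w$ be as in Theorem 1.2 or 1.3, and define $\tilde w$ by $\tilde w(t_\omega)=\pm e^{-\omega t}w(t)$, with either sign. Then, for $0<h\le16k$ and $t_1\le t_2$ in the domain of $\tilde w$,*
$$\int j_{k,h}(\tilde w(t_2))+c\int_{t_1}^{t_2}D_{k,h}(\tilde w(\tau))\,d\tau\le\int j_{k,h}(\tilde w(t_1)).\tag{3.3}$$

*Proof.* The hypotheses are invariant under $(u,v)\mapsto(-u,-v)$, so we take the plus sign. Let $\varkappa=1-\lambda\omega>0$. The Euler approximations $w_i$ of $w(i\lambda)$ satisfy
$$\varkappa w_i+\lambda v_i=w_{i-1},$$
and each pair $(w_i,v_i)$ satisfies (3.1). In Theorem 1.2, this follows by applying Proposition 3.2 to a translate of $B$. In Theorem 1.3, (3.1) passes to the closure $A_\phi$ by lower semicontinuity, and $F(u)+\omega u\ge0$ where $u>0$.

Multiply by $\varkappa^{i-1}f_{k,h}(\varkappa^iw_i)$ and integrate. The function $j_{k,h}$ is convex, and $D_{k,h}(w)$ is homogeneous of degree $1+\delta$ in $(k,h,w)$. Therefore
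$$\int j_{k,h}(\varkappa^iw_i)+c\,\lambda\,\varkappa^{-1-i\delta}D_{k,h}(\varkappa^iw_i)\le\int j_{k,h}(\varkappa^{i-1}w_{i-1}).$$
Sum over $i$ and let $\lambda\to0$, using Fatou's lemma. The weight $\varkappa^{-1-i\delta}$ tends to $e^{\delta\omega t}=dt_\omega/dt$, which gives (3.3). $\square$

## 4. Extrapolation towards $L^\infty$

In this section we prove Theorems 1.2 and 1.3. We write $w$ for $\tilde w$ and assume $\Theta_s(V)<\infty$. Put
$$\nu_n=2^{-n}V/24,\qquad b_n=1/\Lambda(12\nu_n)\qquad(n\ge0).$$
When $p>1$, put also $\beta_n=b_n^{1/(p-1)}$ and $S=\sum_n\beta_n$.

Inequality (3.3) is invariant under $w\mapsto H^{-1}w(H^{-\delta}\,\cdot\,)$, so we may assume $M^s=\nu_0$. We must then show that
$$w(t)\le C\qquad\text{for }t\ge CV^{-\delta/s}\Theta_s(V).\tag{4.1}$$
We have $b_n\le1/\Lambda(\nu)$ for $\nu\in[2^{-n-1}V,2^{-n}V]$. Hence each sum or supremum over $n$ below is bounded by a multiple of the corresponding expression $\mathcal I_a$.

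Letting $h\to0$ in (3.3) shows that $\int(w(t)-k)_+$ is nonincreasing for every $k>0$. In particular, upper bounds on $w$ persist in time, and
$$\int w(t)_+^s\le\nu_0.\tag{4.2}$$

### 4.1. A comparison principle

The number $z_n(t)$ below should be read as the height of a barrier on a set of measure $\nu_n$.

**Lemma 4.1.** *There is $c_1>0$ with the following property. Let $\chi\ge0$ and $z_n$, $n\ge0$, be nonincreasing $C^1$ functions on $[0,T]$ such that $\sum\nu_n(z_n+|z_n'|)$ converges uniformly. Put $h_n=z_{n+1}-z_n$, and suppose that for all $n$:*

- *(a) $z_0\ge1$, $\ 0<h_n\le16z_n$ and $h_{n+1}\le16h_n$;*
- *(b) $\int(w(0)-z_n(0))_+\le\chi(0)+\nu_nh_n(0)$;*
- *(c) $|\chi'|+\sum_{i\ge n}\nu_i|z_i'|\le c_1\,z_n^{(m-1)(p-1)}h_n^{p-1}\,\nu_n/b_n$.*

*Then, for all $n$ and all $t\in[0,T]$,*
$$\int(w(t)-z_{n+1}(t))_+\le\chi(t)+\sum_{i\ge n}\nu_ih_i(t).$$

*Proof.* Write $f_n,j_n,D_n$ for the objects with $(k,h)=(z_n,h_n)$. Put
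$$y_n=\int j_n(w),\qquad\Gamma_n=\sum_{i\ge n}\nu_ih_i,\qquad Y_n=y_n-\Gamma_n,\qquad Y=\sup_nY_n.$$
It suffices to prove $Y\le\chi$. This holds at $t=0$ by (b).

The sequence $y_n$ is nonincreasing, so
$$\max_{n\le N}Y_n\le Y\le\max_{n\le N}Y_n+\Gamma_N.$$
Hence $Y$ is continuous. It is therefore enough to show that the upper left Dini derivative of $Y$ is at most $\chi'(t)$ at every $t>0$ with $Y(t)>\chi(t)$. Fix such a $t$. By (a),
$$\tfrac12h_n1_{[z_{n+1},\infty)}\le j_n-j_{n+1}\le9h_nf_n.\tag{4.3}$$

We first check that the supremum $Y(t)$ is attained. If $\mu(w\ge z_n)\to0$, then $Y_n\to0<Y(t)$. Otherwise $\mu(w\ge z_n)$ is bounded below, and (4.3) shows that $Y_n$ is eventually decreasing.

Let $n$ be a maximiser. If $n\ge1$, then $Y_n\ge Y_{n-1}$ and (4.3) give
$$\mu(w\ge z_n)\le2\nu_{n-1}=4\nu_n.$$
For $n=0$ this bound follows from (4.2). Similarly, $Y_n\ge Y_{n+1}$ and (4.3) give $\int f_n(w)\ge\nu_n/9$. By Hölder's inequality, $\int f_n(w)^p\ge c\nu_n$. Thus
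$$D_n(w(t))\ge c\,z_n^{(m-1)(p-1)}h_n^{p-1}\nu_n/b_n.\tag{4.4}$$

Now $Y(t)-Y(t-\varepsilon)\le Y_n(t)-Y_n(t-\varepsilon)$. We split the right-hand side into three parts.

- Keep the levels fixed at time $t-\varepsilon$ and let $w$ evolve. By (3.3) and lower semicontinuity, this contributes at most $-c\varepsilon D_n(w(t))+o(\varepsilon)$.
- Keep $w(t)$ fixed and move the levels. This contributes at most $\varepsilon(|z_n'|+|z_{n+1}'|)\,\mu(w\ge z_n)+o(\varepsilon)$.
- The change in $\Gamma_n$ contributes at most $3\varepsilon\sum_{i\ge n}\nu_i|z_i'|+o(\varepsilon)$.

So the Dini derivative is at most $11\sum_{i\ge n}\nu_i|z_i'|-cD_n(w(t))$. By (4.4) and (c), this is at most $-|\chi'|=\chi'$ if $c_1$ is small. $\square$

### 4.2. Slow diffusion: Case I

Let $Z_n=1+S^{-1}\sum_{i<n}\beta_i\in[1,2]$. For $R>1$ take
$$z_n=a(t)Z_n,\qquad\chi\equiv\int(w(0)-R)_+,\qquad a'=-cS^{1-p}a^{1+\delta},\quad a(0)=R.$$
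Let $T$ be the time at which $a=1$. Then $T\le CS^{p-1}$, uniformly in $R$.

Conditions (a) and (b) are clear, since $\beta_n$ is nonincreasing. In (c), the left-hand side is at most $4|a'|\nu_n$, and the right-hand side is comparable to $a^{1+\delta}S^{1-p}\nu_n$. So (c) holds if $c$ is small.

Lemma 4.1 with $n\to\infty$ gives $\int(w(T)-2)_+\le\chi$. Letting $R\to\infty$, we obtain $w(t)\le2$ for $t\ge CS^{p-1}$. This is (4.1).

### 4.3. Fast diffusion: Cases II and III

Put $\tau_n=2^{-n\delta/s}b_n$. Let $\mathcal T=\sup_n\tau_n$ if $s>1$ or $p=1$, and $\mathcal T=\big(\sum_n\tau_n^{1/(1+\delta)}\big)^{1+\delta}$ otherwise. Then $\mathcal T\le CV^{-\delta/s}\Theta_s(V)$.

We first construct $\chi_0\ge0$ and a sequence $Z_n$ such that
$$Z_0\ge1,\qquad 2^{1/(2s)}\le Z_{n+1}/Z_n\le3,\qquad Z_{n+2}-Z_{n+1}\le16(Z_{n+1}-Z_n),\tag{4.5}$$
$$\int(w(0)-Z_n)_+\le\chi_0+\nu_n(Z_{n+1}-Z_n),\tag{4.6}$$
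$$\chi_0+\sum_{i\ge n}\nu_iZ_i\le C\,\mathcal T\,Z_n^{1+\delta}\nu_n/b_n.\tag{4.7}$$

If $s>1$, take $\chi_0=0$ and $Z_n=K_s2^{n/s}$, where $K_s=(2^{1/s}-1)^{-1/s}$. Then (4.6) follows from $(x-Z)_+\le x_+^sZ^{1-s}$, and (4.7) follows by summing a geometric series.

If $s=1$, take $\chi_0=\nu_0$ and $Z_n=2^ne_n$, where
$$e_n=2^{-n/2}+\sum_{i\ge0}2^{-|i-n|/2}(\tau_i/\mathcal T)^{1/(1+\delta)}.$$
The sum is omitted if $p=1$. We have $2^{-1/2}\le e_{n+1}/e_n\le2^{1/2}$, which gives (4.5), and (4.6) follows from (4.2). Moreover, $\sum e_n\le C$ and $e_n^{1+\delta}\ge\tau_n/\mathcal T$. So the left-hand side of (4.7) is at most $C\nu_0$, while $\mathcal TZ_n^{1+\delta}\nu_n/b_n\ge\nu_0$.

Now let $\gamma=-\delta/2$ and $\kappa=\gamma/(2sp)$, and take
$$z_n=1+\sum_{i<n}2^{-\kappa i}+a(t)Z_n,\qquad\chi=a(t)\chi_0,\qquad a(t)=(1-t/T)^{1/\gamma}.$$
Conditions (a) and (b) follow from (4.5) and (4.6).

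To check (c), distinguish two cases. If $aZ_n\ge1$, then $z_n$ and $h_n$ are both comparable to $aZ_n$. If $aZ_n<1$, then $z_n$ is comparable to $1$ and $a\le2^{-n/(2s)}$, so that $h_n^{p-1}\ge2^{-\kappa n(p-1)}\ge a^\gamma$. In both cases,
$$z_n^{(m-1)(p-1)}h_n^{p-1}\ge c\,a^\gamma(aZ_n)^{1+\delta}=c\,a^{1-\gamma}Z_n^{1+\delta}.$$
Since $|a'|=a^{1-\gamma}/(\gamma T)$, inequality (4.7) gives (c) for $T=C\mathcal T$.

At time $T$ we have $\chi=0$ and $z_n\le C$. Lemma 4.1 with $n\to\infty$ gives $w(T)\le C$, which is (4.1).

### 4.4. The borderline $\delta=0$: Cases IV, V and VI

**Case IV.** Put $\mathcal T=\sup_n(n+1)b_n\le C\Theta_s(V)$. Take $\chi=0$ and
$$z_n=K_s\,e^{(n+1)\alpha(t)},\qquad\alpha(t)=\frac{\log2}{s}\,(1-t/T)^{1/(2-p)}.$$
The function $1/\alpha$ plays the role of Gross's time-dependent exponent.

For $t<T$ condition (a) holds, and (b) follows from (4.6). Since $e^\alpha\le2^{1/s}<2$, the left-hand side of (c) is at most $C|\alpha'|(n+1)\nu_nz_n$. The right-hand side is at least $c_1\alpha^{p-1}\nu_nz_n/b_n$. So (c) holds for $T=C\mathcal T$. Applying Lemma 4.1 with $n=0$ and letting $t\uparrow T$ gives $w(T)\le K_s$.

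**Cases V and VI.** Besides (3.3), the argument uses only $\int(w(0)-1)_+\le\nu_0$. By (4.2) this inequality is strict, so it survives approximation of the initial data. We may therefore assume that $w(0)$ is bounded.

Let $E_k(t)=\int(w(t)-k)_+^2$ and $p_*=(p-2)_+$. With $k_i=2^ik$ we have
$$\tfrac12(x-k)_+^2=\sum_{i\ge0}k_i\,j_{k_i,k_i}(x).$$
For $0<\varepsilon\le1$ and $x\ge k$, treating $x\le2k$ and $x\ge2k$ separately gives
$$\sum_{i\ge0}k_i^2f_{k_i,k_i}(x)^p\ge\tfrac1{16}\,\varepsilon^{p_*}\big((x-k)^2-\varepsilon^2k^2\big).$$
Summing (3.3) over $i$, we see that $E_k$ is nonincreasing and that, almost everywhere,
$$E_k'\le-c\,\varepsilon^{p_*}b_n^{-1}\big(E_k-\varepsilon^2k^2\nu_n\big)_+\qquad\text{while }\mu(w\ge k)\le\nu_n.\tag{4.8}$$

*From $L^1$ to $L^2$.* Let $k=2^{n+1}$. Since $\int(w-1)_+\le\nu_0$, we have
$$\mu(w\ge k)\le\nu_n\qquad\text{and}\qquad E_k\ge E_1-2k\nu_0.$$
Also, $E_1-E_k$ is nonincreasing by (3.3). So (4.8) with $\varepsilon=1$ gives $E_1'\le-cE_1/b_n$ while $E_1\ge2^{n+4}\nu_0$. Hence $E_1$ falls from $2^{n+5}\nu_0$ to $2^{n+4}\nu_0$ within time $Cb_n$. Therefore $E_1(t_0)\le16\nu_0$ for $t_0=C\sum_nb_n$.

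*From $L^2$ to $L^\infty$.* Let $\varepsilon_0=1$ and $\varepsilon_n/2\le\varepsilon_{n+1}\le1$, with $\sum\varepsilon_n<\infty$. Put
$$l_0=4,\qquad l_{n+1}=(1+\varepsilon_n)l_n,\qquad t_{n+1}=t_n+Cb_n\varepsilon_n^{-p_*}.$$
We claim that $E_{l_n}(t_n)\le\varepsilon_n^2l_n^2\nu_n$ for all $n$. This holds for $n=0$.

Assume it for $n$, and put $E_*=\varepsilon_{n+1}^2l_{n+1}^2\nu_{n+1}$. For $t\ge t_n$ we have $\mu(w\ge l_{n+1})\le\nu_n$ and $E_{l_{n+1}}\le8E_*$. Apply (4.8) with $\varepsilon=\varepsilon_{n+1}/2$. It shows that $E_{l_{n+1}}$ decreases at rate at least $c\varepsilon_n^{p_*}E_*/b_n$ while it exceeds $E_*$. This proves the claim. Letting $n\to\infty$ gives
$$w(t)\le4\exp\sum_n\varepsilon_n\qquad\text{for }t\ge C\sum_nb_n\varepsilon_n^{-p_*}.\tag{4.9}$$

In Case V we have $p_*=0$, and the choice $\varepsilon_n=2^{-n}$ gives (4.1).

In Case VI, given $L>0$, choose
$$\varepsilon_n=\max\Big\{2^{-n},\ \max_{i\le n}2^{i-n}\min\{1,L\beta_i/S\}\Big\}.$$
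Then $\sum\varepsilon_n\le2+2L$ and $b_n\varepsilon_n^{2-p}\le b_n+\beta_n(S/L)^{p-2}$. Undo the normalisation, and write $V'$ for the volume at which the argument is run. Then (4.9) becomes
$$w(t)\le Ce^{2L}MV'^{-1/s}\quad\text{for }t\ge C\Big(\mathcal I_1[1/\Lambda](V')+L^{2-p}\,\mathcal I_{p-1}[1/\Lambda](V')\Big).\tag{4.10}$$

Given $U\ge V$, put $\ell=\log(eU/V)$, $V'=Ue^{-\ell/2}$ and $L=\ell/(4s)$. Then $e^{2L}V'^{-1/s}=(e/V)^{1/s}$. Let $P=\int_0^U\Lambda^{-1/(p-1)}\,d\nu/\nu$. The monotonicity of $\Lambda$ gives $\Lambda(V')^{-1/(p-1)}\le2P/\ell$, and so
$$\mathcal I_1[1/\Lambda](V')\le\Lambda(V')^{-\frac{p-2}{p-1}}P\le(2/\ell)^{p-2}P^{p-1}.$$
The time in (4.10) is thus at most $C\ell^{2-p}\,\mathcal I_{p-1}[1/\Lambda](U)$. Optimising over $U$ completes the proof of Theorems 1.2 and 1.3. $\square$

## 5. Optimality

We prove Theorem 1.4 using a weighted $p$-Laplace operator on a half-line. In this section we put $b_n=1/\Lambda(2^{-n}V)$ for $n\in\mathbb Z$, and $\beta_n=b_n^{1/(p-1)}$ when $p>1$. Since $b_n\ge1/\Lambda(\nu)$ for $\nu\le2^{-n}V$, the sums and suprema over $n\ge0$ now dominate the corresponding expressions $\mathcal I_a$, up to constants.

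### 5.1. The operator

Fix integers $N\ge q+3$ and $n_0\le-1$. The choice of $n_0$ matters only in Case VI. Let $\Sigma=\{n\in\mathbb Z:n>n_0\}$, with masses and conductances
$$\mu_n=2^{N-n}V,\qquad c_n=K\mu_n/b_n=K\mu_n\Lambda(2^{-N}\mu_n).$$
Here $K$ is a large constant. Put $w_{n_0}=0$ and $\nabla w_n=w_n-w_{n-1}$. Let $B$ consist of the pairs $(w,v)\in L^q\times L^q$ such that
$$F_n:=\sum_{i\ge n}\mu_iv_i\ \in\ c_n\,\partial\big(\tfrac1p|\cdot|^p\big)(\nabla w_n)\qquad\text{for all }n.$$
The operator $B$ is closed. Its domain contains the eventually constant sequences, so it is dense.

For $\xi\in L^{q'}$, the stopped sequences $(\xi_{\min\{n,l\}})_n$ converge to $\xi$ in $L^{q'}$ as $l\to\infty$. Summation by parts therefore gives
$$\int v\,\xi=\sum_nF_n\nabla\xi_n.\tag{5.1}$$
This yields (2.2), so $B$ is completely accretive. Let $A_\phi$ be the closure in $L^1\times L^1$ of the set of bounded pairs $(u,v)$ with $(\phi(u),v)\in B$. Taking $\xi=1_{\{u>\hat u\}}$ in (5.1) shows that $A_\phi$ is $T$-accretive.

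For the range condition, let $g$ be supported in $\{n\le l\}$ and minimise
$$\sum_{n\le l}\mu_n\Big(\tfrac m{m+1}|w_n|^{1+1/m}-g_nw_n\Big)+\tfrac\lambda p\sum_{n\le l}c_n|\nabla w_n|^p.$$
By truncation, $u=\phi^{-1}(w)$ satisfies $|u|\le\|g\|_\infty$. Put $v=(g-u)/\lambda$ for $n\le l$, and extend by $w_n=w_l$, $v_n=0$ for $n>l$. Then $(w,v)\in B$. The error $u+\lambda v-g$ is bounded by $\|g\|_\infty$ and supported in $\{n>l\}$. Letting $l\to\infty$ shows that the ranges are dense. Hence $A_\phi$ is $m$-$T$-accretive and, taking $m=1$, $B$ is $m$-completely accretive.

We now verify $W$. Let $w=u-\hat u$ satisfy $\|w\|_q^q\le h^qU$ and $\mu(|w|>h)\ge U/4$. The least $n$ with $|w_n|>h$ has $U/8\le\mu_n\le U$. At $n'=\max\{n_0,n-N\}$ we have $|w_{n'}|\le h/2$. So $|w|$ crosses $[h/2,h]$ in at most $N$ steps, and some $i\in(n',n]$ satisfies
$$|\nabla w_i|\ge ch,\qquad\big|\nabla(|w|^{q-2}w)_i\big|\ge ch^{q-1},\qquad c_i\ge\tfrac K8U\Lambda(U).$$
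By (5.1),
$$[w,v-\hat v]_q=\sum_n(F_n-\hat F_n)\,\nabla(|w|^{q-2}w)_n,$$
and all terms are nonnegative. If $(\hat u,\hat v)=(0,0)$ or $p\ge2$, then $|F_i-\hat F_i|\ge c\,c_i|\nabla w_i|^{p-1}$. So the $i$-th term alone gives $W(q,p,\Lambda)$ when $K$ is large.

### 5.2. Lower bounds

We have $T_t(au)=aT_{a^\delta t}u$ for $a>0$. So it suffices to find, for each $t<cV^{-\delta/s}\Theta_s(V)$, a bounded $u$ with
$$\|u\|_s^s\le CV\qquad\text{and}\qquad\|T_tu\|_\infty\ge c.$$

Let $Z\ge0$ be nondecreasing and eventually constant, and put $F_n=c_n(\nabla\phi(Z)_n)^{p-1}$. Then $(Z,v)\in A_\phi$, where $\mu_nv_n=F_n-F_{n+1}\le F_n$. By (2.3),
$$F_n\le\kappa\mu_nZ_n\ \text{ for all }n\quad\Longrightarrow\quad T_t(a(0)Z)\ge a(t)Z,\tag{5.2}$$
where $a>0$ solves $a'=-\kappa a^{1+\delta}$.

**Cases II and IV, and Case III with $p=1$.** For $n\ge0$ take $Z=1_{\{i\ge n\}}$ and $a(0)=2^{1+n/s}$. Then (5.2) applies with $\kappa=K/b_n$. We have $a\ge1$ up to the time
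$$\frac{b_n}K\int_1^{a(0)}x^{-1-\delta}\,dx.$$
This is at least $c\,2^{-n\delta/s}b_n$ if $\delta<0$, and at least $c(n+1)b_n$ if $\delta=0$. Now optimise over $n$.

**Case I.** Let $S_l=\sum_{i=0}^l\beta_i$ and $P_n=S_l^{-1}\sum_{0\le i\le\min\{n,l\}}\beta_i$. Take $Z_n=P_n^{(p-1)/\delta}$, so that $\phi(Z_n)=P_n^{1+1/\delta}$. Then
$$F_n\le C\,c_n\big(P_n^{1/\delta}\beta_n/S_l\big)^{p-1}\le CS_l^{1-p}\mu_nZ_n.$$
By (5.2), $\|T_tZ\|_\infty\ge1/2$ for $t\le cS_l^{p-1}$. Let $l\to\infty$.

**Case III with $p>1$, and Case V.** Define a truncated Green function $Z$ by
$$\phi(Z_n)=\sum_{0\le i\le\min\{n,l\}}(\kappa/c_i)^{1/(p-1)},$$
with $\kappa$ chosen so that $\|Z\|_1=V$. Here $F_n=\kappa$ for $0\le n\le l$ and $F_n=0$ otherwise, so $\|v_+\|_1=\kappa$.

By (2.3) with $\underline u\equiv Z$, for $t\le V/(2\kappa)$ the function $T_tZ$ has mass at least $V/2$ on $\{n\ge0\}$. This set has measure $2^{N+1}V$, so $\|T_tZ\|_\infty\ge c$. Finally, $V\ge\sum_{n=0}^l\mu_n(\kappa/c_n)^{1/(1+\delta)}$, which gives
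$$V/\kappa\ge c\Big(\sum_{n=0}^l(2^{-n\delta}b_n)^{1/(1+\delta)}\Big)^{1+\delta}.$$
Let $l\to\infty$.

**Case VI.** Let $\varepsilon=(\log2)/(4s)$. For $j\ge1$ put $R_j=\sum_{n>-j}\beta_n$ and $\bar\beta_j=\varepsilon R_j/(2j)$. Taking $U=2^{j-1}V$ in the definition of $\Theta_s$ gives
$$\Theta_s(V)\le Cj^{2-p}R_j^{p-1}\le Cj\,\bar\beta_j^{\,p-1}.\tag{5.3}$$

Suppose first that $R_1<\infty$. There is a least $j$ with $\beta_{-j}\ge\bar\beta_j$. Indeed, otherwise $R_{j+1}\le(1+\frac\varepsilon{2j})R_j$ for all $j$, which contradicts $R_j\ge j\beta_0$. Choose $n_0<-j$.

If $j=1$, apply (5.2) to $Z=1_{\{n\ge-1\}}$. We get $\|T_tZ\|_\infty\ge1/2$ for $t\le cb_{-1}$, which suffices by (5.3).

If $j\ge2$, minimality gives $\beta_n\le\bar\beta_{j-1}\le2\bar\beta_j$ for $n>-j$. Put $Z_n=0$ for $n<-j$, and
$$Z_n=2^{-j/s}\exp\Big(\frac{\varepsilon}{\bar\beta_j}\sum_{-j<i\le\min\{n,l\}}\beta_i\Big)\qquad(n\ge-j).$$
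For $n>-j$ we have $Z_n\le2^{1/(2s)}Z_{n-1}$, so $\|Z\|_s^s\le CV$. Since $m(p-1)=1$, we also have
$$F_n\le C\,\bar\beta_j^{\,1-p}\mu_nZ_n\qquad\text{for all }n.$$
At $n=-j$ this uses $\beta_{-j}\ge\bar\beta_j$. For large $l$ we have $\|Z\|_\infty\ge e^j$. By (5.2), $\|T_tZ\|_\infty\ge1$ for $t\le cj\bar\beta_j^{\,p-1}$, which suffices by (5.3).

If $R_1=\infty$, use the same formula for $Z$ with $j=0$ and $\bar\beta_0=\beta_0$. The bounds on $\|Z\|_s$ and $F_n$ persist, while $\|Z\|_\infty\to\infty$ as $l\to\infty$.

It remains to prove unboundedness when $\Theta_s(V)=\infty$. In that case $\Theta_s(2^{-i}V)=\infty$ for all $i\ge0$. After a shift of the index, our operator is also the one constructed for $2^{-i}V$. Letting $i\to\infty$ completes the proof of Theorem 1.4. $\square$

## 6. Application: power profiles

For powers, the weak inequality improves itself to the strong one, as in [BCLS].

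**Lemma 6.1.** *Let $q>1$ and $r<\infty$, and let $p\ge1$ and $\theta\ge0$ be given by (1.3). Let $B$ be $m$-completely accretive in $L^q$. If $B$ satisfies $W(q,p,\Lambda)$ at a point, with $\Lambda$ a multiple of $\nu^{-\theta}$, then it satisfies (1.2) at that point, with a constant independent of the point.*

*Proof.* Here the constants may also depend on $r,\sigma,\Lambda$. Translate the point to $(0,0)$ and let $(w,v)\in B$. By symmetry it suffices to estimate $w_+$, which we assume is nonzero. Put $a_j=\mu(w\ge2^j)$. By (2.2) and (3.1) with $m=1$,
$$[w,v]_q\ge c\sum_j2^{j(q-1)}\int f_{2^j,2^j}(w)\,v\ge c\sum_{a_j>0}d_j,\qquad d_j=2^{j(\sigma-\varrho)}a_j^{-\theta}a_{j+1}.$$

Call $j$ *good* if $a_{j+1}\ge2^{-\max\{q,r\}-1}a_j>0$. If $j$ is not good, then $2^{jq}a_j$ and $2^{jr}a_j$ are at least halved on passing from $j$ to $j+1$. Since $2^{jq}a_j$ is bounded, the good indices are unbounded below. Hence
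$$\|w_+\|_r^r\le C\sum_{j\text{ good}}2^{jr}a_j.$$
For good $j$ we have
$$(2^{jr}a_j)^{\sigma/r}\le C\,d_j\,(2^{jq}a_j)^{\varrho/q}.$$
Since $\sigma/r\le1+\varrho/q$, Hölder's inequality gives $\|w_+\|_r^\sigma\le C\big(\sum d_j\big)\|w\|_q^\varrho$. $\square$

*Proof of Corollary 1.5.* Let $\Lambda$ be a multiple of $\nu^{-\theta}$. In parts 1 and 2 the table gives $\Theta_s(V)\le CV^{\theta+\delta/s}$. For part 1, choose $V$ so that $t_\omega=CM^{-\delta}V^{\theta+\delta/s}$. For part 2, let $V\to\infty$ in (1.4).

If $r=\infty$, then $\theta\ge1$ and we are in part 1 or 2. So $r<\infty$ in part 3. If $\theta\ge0$ there, the table gives $\Theta_s=\infty$, and Theorem 1.4 and Lemma 6.1 provide the operator. If $\theta<0$, use the operator for $\theta=0$, that is, for the exponent $q\sigma/(q+\varrho)>r$. Its measure space is finite, so it also satisfies (1.2) with exponent $r$. $\square$

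*Proof of Theorem 1.6.* Corollary 1.5 gives $1\Rightarrow4$, and $4\Rightarrow3$ is trivial. Triples with $1\le r<\infty$ exist for large $\varrho$, so $2\Rightarrow1$. By Lemma 6.1, it remains to derive $W$ from statement 3. Constants may depend on $\theta$ and on the constant in that statement.

Let $(w,v)\in A$ with $\|w\|_2^2\le h^2V$ and $\mu(|w|>h)\ge V/4$. By symmetry, assume $\mu(w>h)\ge V/8$. Put $\xi=\min\{(w-h/2)_+,h/2\}$. Lemma 3.1 and (2.2) give
$$\mathcal E(\xi)\le\liminf\mathcal E(z_\lambda)\le\liminf\,[z_\lambda,v_\lambda]_2\le\int\xi v\le[w,v]_2.$$
Since $\|\xi\|_s\le h(4V)^{1/s}$, estimate (1.5) gives $\|T_t\xi\|_\infty\le h/4$ for $t=Ch^{2-p}V^\theta$. The energy identity for gradient flows [Br, Chapter III] gives $\|\xi-T_t\xi\|_2^2\le t\,\mathcal E(\xi)$. Hence
$$\frac{h^2V}{128}\le\|\xi-T_t\xi\|_2^2\le t\,[w,v]_2.$$
Thus $[w,v]_2\ge c\,h^pV^{1-\theta}$, as required. $\square$

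## 7. Examples

**Faber–Krahn inequalities.** Let $p>1$. Suppose a Riemannian manifold, or a weighted graph, satisfies
$$\int|\nabla f|^p\ge\Lambda_p\big(\mu(f\ne0)\big)\int|f|^p$$
for compactly supported $f$, with some profile $\Lambda_p$. Apply this to $f=(|w|-h/2)_+$ and approximate. We find that the Dirichlet operator $-\Delta_p$ satisfies $W(2,p,\Lambda)$ at $(0,0)$, with $\Lambda(V)=c\Lambda_p(4V)$. For $p\ge2$ it does so with differences.

So (1.4) holds for $\partial_tu=\Delta_pu$, and for $\partial_tu=\Delta_pu^m$ whenever the latter is realised as in Theorem 1.3. The restrictions on $\Lambda_p$ and on $m(p-1)$ made in [AT, SZ, S2] are not needed for this sup-norm bound.

**Nonlocal operators of logarithmic order.** Let $p\ge2$. Let $J>0$ be radial and nonincreasing on $\mathbb R^d$, with $\int\min\{1,|z|^p\}J(z)\,dz<\infty$. Let $B$ be the subgradient in $L^2$ of
$$u\mapsto\frac1{2p}\iint|u(x)-u(y)|^pJ(x-y)\,dx\,dy.$$
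Keeping only the pairs with $f(x)\ne0=f(y)$ gives a Faber–Krahn inequality. Its profile $\Lambda_p(\nu)$ is the integral of $J$ outside the centred ball of volume $\nu$. As above, $B$ satisfies $W$ with differences.

If $J(z)\ge|z|^{-d}\log^{a-1}(1/|z|)$ near $0$ with $a>p-1$, then $\Theta_1(V)\to0$ as $V\to0$. Theorem 1.2 therefore gives an $L^1$-$L^\infty$ estimate for differences of solutions at every positive time, even when $J$ is less singular than every fractional kernel.
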